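\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\mmse}{mmse}
\DeclareMathOperator{\diag}{diag}
\newcommand{\bX}{{\bf X}}
\newcommand{\bY}{{\bf Y}}
\newcommand{\bZ}{{\bf Z}}
\newcommand{\bU}{{\bf U}}
\newcommand{\bS}{{\bf S}}
\newcommand{\bN}{{\bf N}}
\newcommand{\bO}{{\bf O}}
\newcommand{\bJ}{{\bf J}}
\newcommand{\bg}{{\bf g}}
\newcommand{\bw}{{\bf w}}
\newcommand{\brho}{\boldsymbol{\rho}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\ones}{{\bf 1}{\bf 1}^T}
\newcommand{\cF}{\mathcal{F}}

\begin{document}

\title{Exact Sum Capacity of a Class of\\ Gaussian Two-way Relay Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Gaussian two-way relay channel with no direct link and
with restricted encoders, whose codewords depend only on their own
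messages. We find the exact sum capacity when the uplink signal to
noise ratios (SNRs) are sufficiently unbalanced and the downlink
SNRs, equal or within a specified ratio, exceed a finite threshold.
It is achieved by compress-and-forward and lies strictly below the
cut-set bound. For a large common uplink SNR $P$ and a strong
downlink, compress-and-forward is optimal up to a factor $1+O(1/P)$
in relay power. At all uplink SNRs, the gap between the sum capacity
and the cut-set bound decays exactly at the order of the reciprocal
of the weaker downlink SNR.
\end{abstract}

\section{Introduction}

In a two-way relay channel (TRC), two nodes that cannot hear each
other trade messages through a relay. Each node can cancel its own
signal, so the relay need not learn either message. The basic question
is what the relay should forward instead. Nam, Chung, and Lee
\cite{NCL} answered it for the Gaussian TRC up to $\frac12$ bit per
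user, and left the exact capacity as an open problem.

Two kinds of strategies avoid decoding the messages at the relay. With
lattice codes \cite{NCL,Wilson}, the relay decodes a sum of codewords.
No noise is forwarded, but at equal uplink signal to noise ratios
(SNRs) $P$ the rate is $\frac12\log(\frac12+P)$ rather than
$\frac12\log(1+P)$. With compress-and-forward (CF)
\cite{Rankov,GTN,NNC}, the relay quantizes its observation. This
spends part of the downlink on noise, but the loss disappears as the
downlink improves. One could hope for a structured scheme with the
advantages of both.

Much less is known about converses. Where the capacity of a TRC has
been found, as for deterministic uplinks with restricted encoders
\cite{Ong}, the converse is of the cut-set type. Stronger bounds exist
for the one-way Gaussian relay channel \cite{WBO,LO,EGN}, but they
rely on a direct link. They cannot be carried over by revealing one
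message to the relay, which could then decode the other. CF is optimal
in some networks whose relays do not know the codebooks \cite{SES},
but that assumption excludes lattice decoding from the start.

In this paper, we prove a converse for arbitrary codebooks and relay
functions that meets the CF rate exactly on a set of channels with
nonempty interior. To our knowledge, it gives the first exact sum
capacity of this channel that is smaller than the cut-set bound. The
key fact concerns the uplink. If two independent codewords each look
Gaussian at an SNR slightly {\em below} that of the channel, then
their sum looks Gaussian at an SNR slightly {\em above} it. Thus good
codes, structured or not, leave the relay unable to separate signal
from noise. We prove this with an error linear in the
non-Gaussianity of the codes. The error is then absorbed by the rate
that non-Gaussian codes lose, which makes the converse exact.

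Several ingredients come from earlier work. The Gaussian behavior of a
single good code is well known \cite{SV}. It was applied to
interference channels through estimation in \cite{Bustin} and through
transportation inequalities in \cite{PW}. Our use of an auxiliary
observation is in the spirit of \cite{GN,EGN}, and Theorem
\ref{TH:Loss} plays the role that the inequality of \cite{Courtade}
plays for continuous inputs. We do not solve the whole problem of
\cite{NCL}. Our encoders are restricted, as in the schemes above,
whereas the model of \cite{NCL} also lets them use past outputs.
Moreover, our exact result needs unbalanced uplinks and a strong
downlink.

Section \ref{SEC:Model} defines the channel, and Section
\ref{SEC:Known} recalls the bounds with which we compare. Section
\ref{SEC:Upper} states and proves the main result. Section
\ref{SEC:Conclusion} lists what remains open.

\section{System Model} \label{SEC:Model}

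Node $i\in\{1,2\}$ has a message $W_i$ of rate $R_i$, and the two
messages are independent and uniform. Over $n$ channel uses, the
uplink and the downlink are
\begin{equation*}
\bY_R=\bX_1+\bX_2+\bZ_R,\qquad \bY_i=\bX_R+\bZ_i,\quad i=1,2.
\end{equation*}
We make the following assumptions:
\begin{itemize}
\item $\bZ_R,\bZ_1,\bZ_2$ are independent white Gaussian vectors with
variances $1,\sigma_1^2,\sigma_2^2$,
\item $\bX_1,\bX_2,\bX_R$ have average powers at most $P_1,P_2,P_R$,
\item the encoders are {\em restricted}, i.e., $\bX_i$ is a function
of $W_i$,
\item each symbol of $\bX_R$ is a function of the earlier symbols of
$\bY_R$,
\item node $i$ decodes the other message from $(W_i,\bY_i)$.
\end{itemize}
The uplink SNRs are $P_1,P_2$, and the downlink SNRs are
$\Gamma_i=P_R/\sigma_i^2$. We label the nodes so that
$P_1\geq P_2>0$. The capacity region $\mathcal{C}$ is the closure of
the set of rate pairs attainable with vanishing average error
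probability. Logarithms are natural.

\section{The cut-set bound and an achievable rate pair}
\label{SEC:Known}

For $D\geq0$, let
\begin{equation*}
F_i(D)=\frac12\log\left(1+\frac{P_i}{1+D}\right).
\end{equation*}
When $\Gamma_2\geq P_1$ and $\Gamma_1\geq P_2$, the cut-set bound is
$R_i\leq F_i(0)$, $i=1,2$ \cite{NCL}.

With Gaussian inputs and quantization noise of variance $D$ at the
relay, CF in the form of \cite[Theorem 1]{NNC} achieves
\begin{equation*}
R_1<\min\left\{F_1(D),\ \frac12\log(1+\Gamma_2)
-\frac12\log\left(1+\frac1D\right)\right\},
\end{equation*}
together with the symmetric bound on $R_2$; see also \cite{GTN}. The
sources compress nothing, so their encoders are restricted. It follows
that
\begin{equation}
\big(F_1(D),F_2(D)\big)\in\mathcal{C}\quad\text{for}\quad
D=\max\left\{\frac{1+P_1}{\Gamma_2},\frac{1+P_2}{\Gamma_1}\right\}.
\label{EQ:CF}
\end{equation}

\section{An upper bound for the Gaussian TRC} \label{SEC:Upper}

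Our main result is the following.

\begin{theorem} \label{TH:Main}
There are absolute constants $c_1,c_2$ with the following property.
For every $P_1\geq P_2>0$ and $M\geq1$, there is a finite
$\Gamma^*$ such that a) and b) hold whenever
$\mu_1,\mu_2\in[1,M]$ and
\begin{equation}
\Gamma_2\geq\Gamma^*,\qquad
1\leq\frac{\Gamma_2}{\Gamma_1}\leq\frac{1+P_1}{1+P_2}.
\label{EQ:Range}
\end{equation}

\noindent a) If $P_1\geq c_1(1+P_2)^2/P_2$, then
\begin{equation}
\max_{\mathcal{C}}\,(\mu_1R_1+\mu_2R_2)=\sum_{i=1}^2\frac{\mu_i}{2}
\log\left(1+\frac{P_i\Gamma_2}{1+P_1+\Gamma_2}\right).
\label{EQ:Exact}
\end{equation}

\noindent b) If $P_2\geq c_2$, the maximum is at least the right side
of (\ref{EQ:Exact}), and at most the same expression with $\Gamma_2$
replaced by $(1+c_1/P_2)\Gamma_2$.

\noindent c) For every $P_1,P_2>0$, there is $s>0$ such that, for all
$\Gamma_1,\Gamma_2>0$,
\begin{equation*}
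\max_{\mathcal{C}}\,(R_1+R_2)\leq
F_1\left(\frac{s}{1+\Gamma_2}\right)
+F_2\left(\frac{s}{1+\Gamma_1}\right).
\end{equation*}
\end{theorem}

Part a) gives the sum capacity, and for $M>1$ it shows that the CF
point is a corner of $\mathcal{C}$. Part b) includes the symmetric
channel. By c) and (\ref{EQ:CF}), for any fixed uplink, the sum
capacity is $F_1(0)+F_2(0)-\Theta(1/\min\{\Gamma_1,\Gamma_2\})$ as the
downlink SNRs grow. The proof gives $c_1=10^6$ and
$c_2=2\cdot10^7$; neither these nor $\Gamma^*$ are optimized. It does
not use the causality of the relay. Hence the theorem also holds, with
the rates halved, for half-duplex operation with $n$ uplink uses
followed by $n$ downlink uses, where the encoders are automatically
restricted.

The rest of this section proves Theorem \ref{TH:Main}.

\subsection{The Gaussian model}

Fix a code of length $n\geq2$ and write $\bX=(\bX_1,\bX_2)$. From now
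on, all entropies, mutual informations, divergences, and squared
Wasserstein distances are divided by $n$. Likewise,
\begin{equation*}
\langle{\bf A},{\bf B}\rangle=\tfrac1nE[{\bf A}^T{\bf B}],\qquad
\|{\bf A}\|^2=\langle{\bf A},{\bf A}\rangle,\qquad
\mmse({\bf A}|\cF)=\|{\bf A}-E[{\bf A}|\cF]\|^2.
\end{equation*}
Translating the codebooks changes no mutual information if the relay
undoes the translation. We can therefore give $\bX_1$ and $\bX_2$
orthogonal means, of lengths chosen so that $\|\bX_i\|^2=P_i$. Then
$\langle\bX_1,\bX_2\rangle=0$.

The letter $\bN$, with or without primes, denotes a fresh standard
Gaussian vector. A {\em linear form} is a linear combination, with
scalar coefficients, of $\bX_1$, $\bX_2$, and independent white
Gaussian vectors. In the {\em Gaussian model}, whose quantities are
marked by a star, $\bX_i$ is replaced by $\mathcal{N}(0,P_iI)$. Linear
forms have the same inner products in both models. Hence the linear
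estimators of the Gaussian model have the same errors in both. For
linear forms conditioned on linear forms, this gives
$\mmse\leq\mmse^*$ and $h\leq h^*$.

The letter $C$ denotes a positive constant that depends only on
$P_1,P_2$ and may change from line to line. We often use the I-MMSE
formula \cite{GSV},
\begin{equation*}
\frac{d}{d\gamma}I(\bS;\sqrt\gamma\,\bS+\bN|\cF)
=\frac12\mmse(\bS|\sqrt\gamma\,\bS+\bN,\cF).
\end{equation*}

\subsection{The sum of two codewords in the uplink}

We identify a $2\times2$ matrix $K$ with $K\otimes I_n$ when it acts
on $\mathbb{R}^{2n}$. For $K\succeq0$, let $\bO_K=K^{1/2}\bX+\bN$. An
observation of $\bX$ by linear forms with nondegenerate noise is
equivalent to some $\bO_K$, and we call $K$ its {\em SNR matrix}. SNR
matrices add over observations with independent noises. The SNR matrix
of $\bY_R$ is $\ones$, where ${\bf 1}=(1,1)^T$.

Let $\Sigma=\diag(P_1,P_2)$ and $V=(\Sigma^{-1}+K)^{-1}$, and define
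\begin{align*}
\Delta(K)&=\tfrac12\log\det(I+\Sigma K)-I(\bX;\bO_K),\\
{\bf e}=({\bf e}_1,{\bf e}_2)&=E[\bX|\bO_K]-VK^{1/2}\bO_K.
\end{align*}
Since the inner products match, $\Delta(K)$ is the divergence of
$\bO_K$ from its law in the Gaussian model. By data processing, it is
nondecreasing in $K$. The vector ${\bf e}$ is the nonlinear part of
the best estimate of $\bX$. If $\Omega$ is the Gram matrix of
${\bf e}_1,{\bf e}_2$, the errors $\bX_i-E[\bX_i|\bO_K]$ have Gram
matrix $V-\Omega$.

We fix
\begin{equation*}
a=\frac{P_2}{400(1+P_2)^2}\leq\frac1{1600},\qquad
\epsilon=\frac a{16},\qquad \gamma_0=1-2\epsilon,
\end{equation*}
and measure the non-Gaussianity of the codes by
\begin{equation*}
\delta_i=\tfrac12\log(1+\gamma_0P_i)
-I(\bX_i;\sqrt{\gamma_0}\,\bX_i+\bN),\qquad
\delta=\delta_1+\delta_2.
\end{equation*}
Like $\Delta$, each $\delta_i$ is a divergence and does not decrease
if $\gamma_0$ is increased. The next theorem controls SNRs above that
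of the relay by $\delta$, which is measured below it.

\begin{theorem} \label{TH:Sum}
If $0\preceq K\preceq\ones+\epsilon I$, then
$\|{\bf e}_1\|^2+\|{\bf e}_2\|^2\leq C\delta$.
\end{theorem}

\begin{IEEEproof}
We find a curve of SNR matrices along which $\Delta$ is convex. Its
midpoint dominates $\ones+2\epsilon I$, and at its ends the two codes
can be treated one at a time.

{\em Step 1: A convexity criterion.} Let $K(y)\succ0$ be a smooth
curve, and let $A$ be the $2n\times2n$ conditional covariance of $\bX$
given $\bO_K$. The gradient and Hessian formulas \cite{PP,RPD} state
that
\begin{equation}
2n\frac{d^2}{dy^2}I(\bX;\bO_K)=E\tr(K''A)-E\tr(K'AK'A).
\label{EQ:Hess}
\end{equation}
Substituting $A=V+\tilde A$ gives
\begin{equation*}
2\frac{d^2}{dy^2}\Delta(K)=\tr\big[(K''-2K'VK')\Omega\big]
+\tfrac1nE\tr(K'\tilde AK'\tilde A).
\end{equation*}
For a smooth vector field $f$ with bounded Jacobian, Gaussian
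integration by parts gives \cite[Sec.~1.3]{Nualart}
\begin{equation*}
E|f(\bN)|^2+E\tr\big[(\nabla f(\bN))^2\big]
=E\big[(\bN^Tf(\bN)-{\rm div}f(\bN))^2\big]\geq0.
\end{equation*}
We apply this, conditionally on $\bX$, to $f=K^{-1/2}K'{\bf e}$. Its
Jacobian is $K^{-1/2}K'\tilde AK^{1/2}$, which is bounded because
$\bX$ takes finitely many values. We obtain
$\frac1nE\tr(K'\tilde AK'\tilde A)\geq-\tr(K'K^{-1}K'\Omega)$. Since
$\Omega\succeq0$, the function $\Delta(K(y))$ is convex if
\begin{equation}
K''\succeq K'(2V+K^{-1})K'. \label{EQ:Convex}
\end{equation}

{\em Step 2: The curve.} For $|y|\leq1$, let $K=H\hat KH$, where
\begin{equation*}
H=\begin{bmatrix}1&1\\1&-1\end{bmatrix},\qquad
\hat K=\begin{bmatrix}1+\frac a{16}+\frac34ay^2&ay\\
ay&a+20a^2y^2\end{bmatrix}.
\end{equation*}
It suffices to check (\ref{EQ:Convex}) for $\hat K$ and
$\hat V=HVH$. The latter is the Gaussian error covariance of
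$(\bX_1+\bX_2,\bX_1-\bX_2)$. We have
$\hat K\succeq\diag(\frac12,a-2a^2)$ and $\hat V\preceq\hat K^{-1}$,
so $\hat V_{11}\leq2$. Writing the difference as the sum minus
$2\bX_2$ gives $\hat V_{22}\leq4+8P_2$. Since
$\hat V\preceq2\diag(\hat V_{11},\hat V_{22})$,
\begin{equation*}
2\hat V+\hat K^{-1}\preceq
\diag\Big(10,\ 16+32P_2+\frac1{a-2a^2}\Big)
\preceq\diag(10,\ 1.1/a).
\end{equation*}
Thus the quadratic form of $\hat K'(2\hat V+\hat K^{-1})\hat K'$ at
$(p,q)$ is at most
\begin{align*}
10a^2\big(\tfrac32|p|+|q|\big)^2+1.1a\big(|p|+40a|q|\big)^2
&\leq(1.21+45a)ap^2+(20+19360a)a^2q^2\\
&\leq\tfrac32ap^2+40a^2q^2,
\end{align*}
which is the form of $\hat K''$. So $\Delta(K(y))$ is convex. Also,
$K(0)\succeq\ones+2\epsilon I$.

{\em Step 3: The ends.} At $y=-1$,
\begin{equation*}
K_{11}=1-\tfrac3{16}a+20a^2<\gamma_0,\qquad
k=K_{12}/K_{11}\in(0,1),\qquad \det K/K_{11}\leq5a.
\end{equation*}
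Here $\bO_K$ is equivalent to the pair $(\bX_1+k\bX_2,\bX_2)$ observed
in independent noises of variances $1/K_{11}$ and $K_{11}/\det K$.
Consider first the less noisy pair
\begin{equation*}
{\bf B}=\big(\bX_1+\gamma_0^{-1/2}\bN+k\bX_2,\
\bX_2+(10a)^{-1/2}\bN'\big).
\end{equation*}
Talagrand's inequality \cite{Talagrand} states that
$\mathsf{W}_2^2(\nu,\nu^*)\leq2\lambda\,\mathsf{KL}(\nu\|\nu^*)$ if
$\nu^*$ is Gaussian with covariance at most $\lambda I$. Hence
replacing $\bX_1+\gamma_0^{-1/2}\bN$ by its Gaussian counterpart moves
the law of ${\bf B}$ by at most $C\sqrt{\delta_1}$ in
$\mathsf{W}_2$. The new pair observes $\bX_2$ in Gaussian noise at an
SNR of at most
\begin{equation*}
\frac1{1+\min\{P_1,P_2\}}+10a\leq1-390a\leq\gamma_0.
\end{equation*}
Its divergence from the Gaussian model is thus at most $\delta_2$, and
its distance from that model is at most $C\sqrt{\delta_2}$. By the
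triangle inequality, $\mathsf{W}_2^2({\bf B},{\bf B}^*)\leq C\delta$.

We now add the remaining noise, whose variances are at least $1/C$. By
convexity of divergence, adding Gaussian noise of covariance at least
$\lambda I$ to two laws leaves a divergence of at most
$\mathsf{W}_2^2/(2\lambda)$. Therefore $\Delta(K(-1))\leq C\delta$.
Exchanging the users gives the same bound at $y=1$. By Step 2,
\begin{equation}
\Delta(\ones+2\epsilon I)\leq\Delta(K(0))\leq C\delta.
\label{EQ:Mid}
\end{equation}

{\em Step 4: From divergence to estimation.} Let
$K\preceq\ones+\epsilon I$. By the maximum entropy bound,
$I(\bX;\sqrt\epsilon\,\bX+\bN'|\bO_K)
\leq\frac12\log\det(I+\epsilon V-\epsilon\Omega)$. Concavity of
$\log\det$ then gives
\begin{equation*}
\Delta(K+\epsilon I)-\Delta(K)\geq
\frac\epsilon2\tr\big[(I+\epsilon V)^{-1}\Omega\big]
\geq\frac{\epsilon\tr\Omega}{2(1+\epsilon P_1)}.
\end{equation*}
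The left side is at most $C\delta$ by (\ref{EQ:Mid}).
\end{IEEEproof}

\subsection{Information lost at the relay}

We next show that a description with bounded Fisher information must
lose information about a signal that cannot be denoised. The constants
do not depend on how fine the support of the signal is.

\begin{theorem} \label{TH:Loss}
Let $\bU=\bS+\bN$, where $\bN$ is independent of $(\bS,\bO)$ and $\bS$
takes finitely many values given $\bO$. Let $\bJ$ be generated from
$\bU$ alone, with a density $\psi(\bJ|\bU)$ that is positive, smooth
in $\bU$, and bounded together with its gradient. Suppose that
$\brho=\nabla_{\bf u}\log\psi(\bJ|\bU)$ satisfies $E[\brho|\bU]=0$ and
$\|\brho\|^2\leq1/\omega$. Put $\bS_b=\sqrt b\,\bS+\bN'$ and
$\alpha(b)=\mmse(\bS|\bU,\bO,\bS_b)$. If $v,B\in(0,1]$ and
\begin{equation}
0\leq\frac v{1+vb}-\alpha(b)\leq\eta\quad\text{for }0\leq b\leq B,
\label{EQ:Hyp}
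\end{equation}
then
\begin{equation*}
I(\bS;\bU|\bJ,\bO)\geq\frac12\Lambda(v)-\frac{8\omega\eta}{Bv},
\qquad\text{where }\Lambda(x)=\log\frac{1+\omega}{1+\omega-\omega x}.
\end{equation*}
\end{theorem}

\begin{IEEEproof}
We have $\Lambda(0)=0$ and $0<\Lambda'\leq\omega$ on $[0,1]$. The
bound is thus trivial if $\eta>v/4$. Assume $\eta\leq v/4$, so that
$\alpha\geq v/4$ on $[0,B]$.

Fix $b$, and let $\cF=(\bJ,\bO,\bS_b)$ and
$\bg=E[\bS|\bU,\bO,\bS_b]$. The Jacobian of $\bg$ in $\bU$ is the
conditional covariance $A$ of $\bS$. Put $\chi(b)=\frac1nE\tr A^2$.
Then $\chi\geq\alpha^2$, and $\alpha'=-\chi$ by the scalar SNR case of
(\ref{EQ:Hess}).

Let ${\bf G}_\gamma=\sqrt\gamma\,\bg+\bN''$. The score of $\bU$ given
$(\cF,{\bf G}_\gamma)$, i.e., the gradient of its log conditional
density, is
\begin{equation*}
\brho+(\bg-\bU)+\sqrt\gamma A\bN''.
\end{equation*}
The three terms are orthogonal, with squared norms at most $1/\omega$,
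$1-\alpha$, and $\gamma\chi$. By integration by parts, the score has
conditional mean zero and inner product $-\alpha$ with $\bg$. The
Cauchy--Schwarz inequality gives the van Trees bound \cite{VanTrees}
\begin{equation}
m(b,\gamma)\triangleq\mmse(\bg|\cF,{\bf G}_\gamma)\geq
\frac{\alpha^2}{1/\omega+1-\alpha+\gamma\chi}. \label{EQ:VT}
\end{equation}

We split $I(\bS;\bU|\bJ,\bO)=I(\bS_b;\bU|\bJ,\bO)+I(\bS;\bU|\cF)$. The
first term equals $I(\bS;\bS_b|\bJ,\bO)-I(\bS;\bS_b|\bU,\bO)$. By
I-MMSE and (\ref{EQ:VT}),
\begin{equation}
2I(\bS_b;\bU|\bJ,\bO)=\int_0^bm(b',0)\,db'
\geq\int_0^b\alpha^2\Lambda'(\alpha)\,db'. \label{EQ:First}
\end{equation}
For the second term, note that $\bS-\bg$ has squared norm $\alpha$ and
is orthogonal to every function of $(\bU,\cF,{\bf G}_\gamma)$. A
weighted average of $\bS$ and $E[\bg|\cF,{\bf G}_\gamma]$ therefore
shows that $\mmse(\bg|\cF,{\bf G}_\gamma,\bS)\leq m\alpha/(m+\alpha)$.
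For every $\gamma$,
\begin{equation*}
I(\bS;\bU|\cF)\geq I(\bS;{\bf G}_\gamma|\cF)
=I(\bg;{\bf G}_\gamma|\cF)-I(\bg;{\bf G}_\gamma|\cF,\bS).
\end{equation*}
Using I-MMSE and (\ref{EQ:VT}) again,
\begin{equation}
2I(\bS;\bU|\cF)\geq\int_0^\infty\frac{m^2}{m+\alpha}\,d\gamma
\geq\frac{\alpha^2}{\chi}\Lambda(\alpha). \label{EQ:Second}
\end{equation}
We add (\ref{EQ:First}) and (\ref{EQ:Second}), and use
$\int_0^b\chi\Lambda'(\alpha)\,db'
=\Lambda(\alpha(0))-\Lambda(\alpha(b))$. This gives
\begin{equation*}
2I(\bS;\bU|\bJ,\bO)\geq\Lambda(\alpha(0))
-\omega\int_0^b(\chi-\alpha^2)\,db'
-\omega\,\frac{\chi(b)-\alpha(b)^2}{\alpha(b)}.
\end{equation*}
By (\ref{EQ:Hyp}),
$\int_0^B(\chi-\alpha^2)=\alpha(0)-\alpha(B)-\int_0^B\alpha^2
\leq3\eta$. We can thus choose $b$ with
$\chi(b)-\alpha(b)^2\leq3\eta/B$. The right side is then at least
$\Lambda(v)-\omega\eta\,(4+12/(Bv))$, which proves the claim.
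\end{IEEEproof}

\subsection{Rate bounds in terms of Fisher information}

Let $\bJ$ be either $\bY_1$ or $\bY_2$, and let $\Gamma$ be its
downlink SNR. The relay function may be arbitrarily irregular. To
obtain a smooth dependence, we split $\bZ_R=\bZ'+\bZ''$ into
independent parts of variances $u=1-s$ and $s$, and put
\begin{equation*}
\bU=\bX_1+\bX_2+\bZ'.
\end{equation*}
The density $\psi(\bJ|\bU)$ is a Gaussian convolution of a bounded
positive function, so it has the regularity required in Theorem
\ref{TH:Loss}. Its score is $\brho=E[\bZ''|\bU,\bJ]/s$, and
$E[\brho|\bU]=0$. Since $\mmse(\bZ''|\bU,\bJ)=s-s^2\|\brho\|^2$, the
maximum entropy bound gives
\begin{equation}
-\tfrac12\log(1-s\|\brho\|^2)\leq I(\bY_R;\bJ|\bU)
\leq\tfrac12\log(1+\Gamma). \label{EQ:Fisher}
\end{equation}

In this subsection and the next, $s$ is smaller than a constant that
depends only on $P_1,P_2$, and $D$ is a number such that
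\begin{equation}
0<D\leq s,\qquad \|\brho\|^2\leq1/d,\qquad d\triangleq s+D.
\label{EQ:D}
\end{equation}
The constants $C$ do not depend on $s$ or $D$. We complete the
Gaussian model by setting $\bJ=\bU+\sqrt d\,\bN$ in it. This is CF
with quantization noise $D$, so $I^*(\bX_1;\bJ|\bX_2)=F_1(D)$. Define
the shortfalls from the CF rates,
\begin{equation*}
x_1=F_1(D)-I(\bX_1;\bJ|\bX_2),\qquad
x_2=F_2(D)-I(\bX_2;\bJ|\bX_1).
\end{equation*}

\begin{theorem} \label{TH:Rate}
Under (\ref{EQ:D}), $x_i\geq\delta_i-Cs\delta$ for $i=1,2$.
\end{theorem}

Theorem \ref{TH:Loss} cannot be applied conditionally on $\bX_2$,
since $\bX_1$ may be decodable from $(\bU,\bX_2)$. Before the proof,
we construct an observation that replaces $\bX_2$ at no cost in the
Gaussian model. For $t>0$ and $\tau\in[0,1]$, let
\begin{gather*}
\beta=\frac{1+D}u,\qquad \kappa=\frac{t+\beta d}{1+D+P_1},\\
\bxi_0=\frac{\bX_1+(1+\kappa)\bX_2+\beta\bZ'}{\sqrt t},\qquad
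\bxi_1=\frac{4(\bX_1+\bX_2)}{\sqrt t},\\
\bO^\tau=\big(\sqrt{1-\tau}\,\bxi_0+\bN',\
\sqrt\tau\,\bxi_1+\bN''\big).
\end{gather*}
We use only two choices of the parameters:
\begin{itemize}
\item[(A)] $t=\epsilon/8$ and $\tau=0$,
\item[(B)] $t=\min\{P_1,\epsilon P_1^2/8\}$ and
$0\leq\tau\leq\tau_0\triangleq\min\{1,\epsilon t/128\}$.
\end{itemize}

By the chain rule,
\begin{equation}
I(\bX_1;\bJ|\bX_2)\leq I(\bX_1;\bO^0|\bX_2)+I(\bX;\bJ|\bO^0).
\label{EQ:Genie}
\end{equation}
The two sides differ by
$I(\bX_1;\bO^0|\bJ,\bX_2)+I(\bX_2;\bJ|\bO^0)$, and both terms vanish
in the Gaussian model. Indeed, in that model $\sqrt t\,(\bxi_0+\bN')$
equals $\bJ+\kappa\bX_2$ plus a noise independent of $(\bX,\bJ)$. This
removes the first term. The noise has variance
$t+\beta d=\kappa(1+D+P_1)$, while $\bJ-\bX_2$ has variance $1+D+P_1$.
Hence the terms in $\bJ^T\bX_2$ cancel in the log joint density of
$(\bX_2,\bJ,\bO^0)$, which removes the second. So the right side of
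(\ref{EQ:Genie}) equals $F_1(D)$ in the Gaussian model.

We claim that, in both cases (A) and (B),
\begin{equation}
I(\bX;\bJ|\bO^\tau)\leq I^*(\bX;\bJ|\bO^\tau)+Cs\delta.
\label{EQ:Stable}
\end{equation}
Subtracting a multiple of $\bU$ from $\bxi_0$ shows that
$(\bU,\bO^\tau)$ has the SNR matrix
\begin{equation*}
K=\Big(\frac1u+\frac{16\tau}t\Big)\ones+\frac{1-\tau}t\,zz^T,
\qquad z=(1-\beta,\ 1+\kappa-\beta)^T.
\end{equation*}
As $s\to0$, we have $\beta\to1$ and $z\to(0,t/(1+P_1))^T$. In both
cases, $t/(1+P_1)^2\leq\epsilon/8$ and $32\tau/t\leq\epsilon/4$. Thus,
for small $s$,
\begin{equation}
K\preceq\ones+\tfrac\epsilon2I. \label{EQ:Inside}
\end{equation}
Given $\bX$, the pair $\bO^\tau$ observes $\bZ'$ at SNR
$(1-\tau)\beta^2/t$. So, with $\bar{\bU}=E[\bU|\bX,\bO^\tau]$, the
vector $\bU-\bar{\bU}$ is white Gaussian, is independent of
$(\bX,\bO^\tau)$, and has variance
\begin{equation*}
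u_\tau=\big(1/u+(1-\tau)\beta^2/t\big)^{-1}\geq1/C.
\end{equation*}
Moreover, $\bar{\bU}$ is $k_1\bX_1+k_2\bX_2$ plus a linear function of
$\bO^\tau$, where $|k_1|,|k_2|\leq C$ and
$k_1=1-(1-u_\tau/u)/\beta\geq u_\tau$.

We apply Theorem \ref{TH:Loss} to $\bU/\sqrt{u_\tau}$ and
$\bS=\bar{\bU}/\sqrt{u_\tau}$, with $\omega=d/u_\tau\leq Cs$ and
$v=\mmse^*(\bS|\bU,\bO^\tau)\in[1/C,1]$. Observing $\bS_b$ adds at
most $CbI$ to $K$. By (\ref{EQ:Inside}) and Theorem \ref{TH:Sum},
(\ref{EQ:Hyp}) holds with $B=1/C$ and $\eta=C\delta$. A direct
computation gives $I^*(\bX;\bU|\bJ,\bO^\tau)=\frac12\Lambda(v)$, so
\begin{equation*}
I(\bX;\bU|\bJ,\bO^\tau)\geq I^*(\bX;\bU|\bJ,\bO^\tau)-Cs\delta.
\end{equation*}
Since $\bJ$ is generated from $\bU$ alone,
$I(\bX;\bJ|\bO^\tau)=I(\bX;\bU|\bO^\tau)-I(\bX;\bU|\bJ,\bO^\tau)$. The
first term is at most its Gaussian value, and (\ref{EQ:Stable})
follows.

\begin{IEEEproof}[Proof of Theorem \ref{TH:Rate}]
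Take case (A). Given $\bX_2$, the pair $\bO^0$ observes $\bX_1$ at SNR
$1/(\beta^2u+t)$, which exceeds $\gamma_0$ for small $s$. Hence
$I(\bX_1;\bO^0|\bX_2)\leq I^*(\bX_1;\bO^0|\bX_2)-\delta_1$. Inserting
this and (\ref{EQ:Stable}) in (\ref{EQ:Genie}) gives the bound on
$x_1$. Case (A) did not use the order of $P_1$ and $P_2$, so the bound
on $x_2$ follows by exchanging the users.
\end{IEEEproof}

\subsection{Downlink phase}

It remains to relate $D$ to the downlink capacity. The bound
(\ref{EQ:Fisher}) does so only up to a constant factor, because it
counts the information that $\bJ$ carries about $\bZ''$ and omits
$\bZ'$. The next theorem recovers the omitted part. This is where the
imbalance of the uplinks is used.

\begin{theorem} \label{TH:Down}
Take $t$ and $\tau_0$ from case (B). Suppose that $t\geq272$ and that
(\ref{EQ:D}) holds with $\|\brho\|^2=1/d$. Then
\begin{equation*}
I(\bY_R;\bJ|\bX)\geq\frac12\log\Big(1+\frac1D\Big)-\zeta
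-\frac Cs\big(\max\{x_1,0\}+\delta\big),
\end{equation*}
where $\zeta=\frac12\log\big(1+2(1-\tau_0)/t\big)$.
\end{theorem}

\begin{IEEEproof}
Let $\Psi(\cF)=I^*(\bU;\bJ|\cF)-I(\bU;\bJ|\cF)$. In both models,
$I(\bX;\bJ|\bO^\tau)=I(\bU;\bJ|\bO^\tau)-I(\bU;\bJ|\bX,\bO^\tau)$.
Therefore (\ref{EQ:Genie}) and (\ref{EQ:Stable}) give
\begin{equation}
x_1\geq\Psi(\bO^0)-\Psi(\bX,\bO^0),\qquad
\Psi(\bO^{\tau_0})\geq\Psi(\bX,\bO^{\tau_0})-C\delta.
\label{EQ:Two}
\end{equation}
We will show that, for some $\theta\geq s/C$,
\begin{align}
\Psi(\bO^0)&\geq\Psi(\bO^{\tau_0})-C\delta, \label{EQ:Path}\\
\Psi(\bX,\bO^0)&\leq(1-\theta)\Psi(\bX,\bO^{\tau_0}). \label{EQ:EPI}
\end{align}

{\em Proof of (\ref{EQ:Path}).} Fix $\tau\leq\tau_0$ and write
$\bO=\bO^\tau$. For $j=0,1$, let $\bg_j=E[\bxi_j|\bU,\bO]$ and
\begin{equation*}
m_j=\mmse(\bxi_j|\bO)-\mmse(\bxi_j|\bJ,\bO)
=\mmse(\bg_j|\bO)-\mmse(\bg_j|\bJ,\bO).
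\end{equation*}
We have $I(\bU;\bJ|\bO)=I(\bU;\bJ)-I(\bO;\bJ)$, and I-MMSE gives
$\frac d{d\tau}I(\bO^\tau;\bJ)=\frac12(m_1-m_0)$. It thus suffices to
show that
\begin{equation}
m_1-m_0\leq m_1^*-m_0^*+C\delta. \label{EQ:Slope}
\end{equation}

Let $\sigma=\mmse^*(\bU|\bO)$, and let
${\bf q}=-E[\bU-\bar{\bU}|\bU,\bO]/u_\tau$ be the score of $\bU$ given
$\bO$. We separate the linear parts, computed in the Gaussian model:
\begin{equation*}
\bg_j=\lambda_j\bU+\ell_j(\bO)+\bw_j,\qquad
{\bf q}=-(\bU-\ell(\bO))/\sigma+\bw.
\end{equation*}
Since $\bZ'=\bU-\bX_1-\bX_2$, the remainders $\bw_0,\bw_1,\bw$ are
combinations of ${\bf e}_1,{\bf e}_2$ with bounded coefficients. They
are orthogonal to $\bU$ and to both components of $\bO$. By
(\ref{EQ:Inside}) and Theorem \ref{TH:Sum}, their squared norms are at
most $C\delta$.

Let $\doteq$ denote equality up to an error of at most $C\delta$. The
score of $\bU$ given $(\bJ,\bO)$ is $\brho+{\bf q}$. It has mean zero
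given $(\bJ,\bO)$, and
\begin{equation*}
\langle\bg_j,\brho+{\bf q}\rangle\doteq-\lambda_j,\qquad
\|\brho+{\bf q}\|^2\doteq\frac1d+\frac1\sigma
\triangleq\frac1{\bar\sigma}.
\end{equation*}
Put ${\bf T}=\bU+\bar\sigma(\brho+{\bf q})$. Expanding
$\mmse(\bg_j+\lambda_j\bar\sigma(\brho+{\bf q})|\bJ,\bO)$ gives
\begin{equation*}
\mmse(\bg_j|\bJ,\bO)\doteq\lambda_j^2\bar\sigma
+\mmse(\lambda_j{\bf T}+\bw_j|\bJ,\bO).
\end{equation*}
The same calculation without $\bJ$ uses
$\bU+\sigma{\bf q}=\ell(\bO)+\sigma\bw$ in place of ${\bf T}$, and
gives $\mmse(\bg_j|\bO)\doteq\lambda_j^2\sigma$. As
$m_j^*=\lambda_j^2(\sigma-\bar\sigma)$, we conclude that
\begin{equation*}
m_1-m_0\leq m_1^*-m_0^*
+\big(2\lambda_0^2-\tfrac12\lambda_1^2\big)\mmse({\bf T}|\bJ,\bO)
+C\delta.
\end{equation*}

It remains to check that $\lambda_1\geq2|\lambda_0|$. Since
$t\leq P_1$,
\begin{equation*}
\sigma\geq\mmse^*(\bX_1|\bO,\bX_2,\bZ')\geq(1/P_1+16/t)^{-1}
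\geq t/17\geq16.
\end{equation*}
For a linear form of variance $p$, the regression coefficient on $\bU$
given $\bO$ is at most $\sqrt{p/\sigma}$ in absolute value. Now
\begin{equation*}
\sqrt t\,\bxi_1=4(\bU-\bZ'),\qquad
\sqrt t\,\bxi_0=\bU+\kappa\bX_2+(\beta-1)\bZ'.
\end{equation*}
For small $s$, we have $1\leq\beta\leq2$ and $\kappa\leq2t/P_1$, so
$\kappa^2P_2/\sigma\leq68P_2t/P_1^2\leq9\epsilon P_2<\frac1{16}$.
Hence $\sqrt t\,\lambda_1\geq3$ and
$\sqrt t\,|\lambda_0|\leq\frac32$. This proves (\ref{EQ:Slope}).

{\em Proof of (\ref{EQ:EPI}).} Given $(\bX,\bO^\tau)$, the vector
$\bZ'$ is Gaussian with variance $u_\tau$ in both models. Thus
\begin{equation*}
h(\bZ'|\bX,\bO^\tau,\bJ)=h^*(\bZ'|\bX,\bO^\tau,\bJ)
+\Psi(\bX,\bO^\tau).
\end{equation*}
Given $\bX$, passing from $\bO^{\tau_0}$ to $\bO^0$ amounts to one
more observation of $\bZ'$, at SNR $\gamma=\tau_0\beta^2/t$. Put
$\Psi_0=\Psi(\bX,\bO^{\tau_0})$ and
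$\sigma_0=(1/u_{\tau_0}+1/d)^{-1}\geq s/C$. By the conditional entropy
power inequality \cite{EGK}, this observation lowers the entropy by at
least
\begin{equation*}
\tfrac12\log(1+\gamma\sigma_0e^{2\Psi_0})\geq
\tfrac12\log(1+\gamma\sigma_0)+\theta\Psi_0,\qquad
\theta=\frac{\gamma\sigma_0}{1+\gamma\sigma_0},
\end{equation*}
where we used convexity in $\Psi_0$. The first term on the right is
the decrease in the Gaussian model. This proves (\ref{EQ:EPI}).

{\em Conclusion.} Together, (\ref{EQ:Two})--(\ref{EQ:EPI}) give
$\theta\Psi_0\leq x_1+C\delta$. By the Markov structure and
(\ref{EQ:Fisher}),
\begin{align*}
I(\bY_R;\bJ|\bX)&=I(\bU;\bJ|\bX)+I(\bY_R;\bJ|\bU)\\
&\geq I(\bU;\bJ|\bX,\bO^{\tau_0})+\tfrac12\log(d/D)\\
&=\tfrac12\log(1+u_{\tau_0}/d)-\Psi_0+\tfrac12\log(d/D).
\end{align*}
For small $s$, we have $\beta^2u\leq2$, so
$u_{\tau_0}\geq ue^{-2\zeta}$. Since $u+d=1+D$, the theorem follows.
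\end{IEEEproof}

\subsection{Sum capacity}

We now prove Theorem \ref{TH:Main}. By Fano's inequality, a sequence
of codes with vanishing error probability satisfies
\begin{equation*}
R_1\leq I(\bX_1;\bY_2|\bX_2)+o(1),\qquad
R_2\leq I(\bX_2;\bY_1|\bX_1)+o(1).
\end{equation*}
Fix $s$, depending only on $P_1,P_2,M$, so small that the preceding
results apply and Theorem \ref{TH:Rate} gives
$x_i\geq\delta_i-\delta/(4M)$. Then
\begin{equation}
x\triangleq\mu_1x_1+\mu_2x_2\geq\delta/2\geq0,\qquad
\max\{x_1,0\}\leq x+\delta/4\leq2x. \label{EQ:x}
\end{equation}

For c), take $M=1$. By (\ref{EQ:Fisher}), condition (\ref{EQ:D}) holds
with $D=s/(1+\Gamma)$. We apply Theorem \ref{TH:Rate} to $x_1$ with
$\bJ=\bY_2$ and to $x_2$ with $\bJ=\bY_1$, each with its own $D$.
Adding the two bounds gives $x_1+x_2\geq0$, which is c).

For a) and b), the lower bound follows from (\ref{EQ:CF}) and
(\ref{EQ:Range}). For the upper bound, take $\bJ=\bY_2$. Since
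$\Gamma_1\leq\Gamma_2$, the output $\bY_1$ is a stochastically
degraded version of $\bJ$. It therefore suffices to bound
\begin{equation*}
r=\mu_1I(\bX_1;\bJ|\bX_2)+\mu_2I(\bX_2;\bJ|\bX_1).
\end{equation*}
Take $t$, $\tau_0$, and $\zeta$ from Theorem \ref{TH:Down}, and define
$\Gamma'\geq\Gamma_2$ and $D_0$ by
\begin{equation*}
1+\Gamma'=(1+\Gamma_2)e^{2\zeta},\qquad D_0=(1+P_1)/\Gamma'.
\end{equation*}
In a), $c_1=10^6$ gives $P_1\geq128/\epsilon$. Then $t=P_1\geq272$,
$\tau_0=1$, and $\Gamma'=\Gamma_2$. In b), $c_2=2\cdot10^7$ gives
$t\geq P_2/52000\geq272$, and for $\Gamma_2\geq1$ we get
$\Gamma'\leq(1+4/t)\Gamma_2\leq(1+c_1/P_2)\Gamma_2$. Both parts thus
follow if we show that, for large $\Gamma_2$,
\begin{equation}
r\leq\mu_1F_1(D_0)+\mu_2F_2(D_0). \label{EQ:Goal}
\end{equation}

We may assume $D_0\leq s$. If $\|\brho\|^2\leq1/(s+D_0)$, then
(\ref{EQ:Goal}) is (\ref{EQ:x}) with $D=D_0$. Otherwise, define
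$D<D_0$ by $\|\brho\|^2=1/(s+D)$. It is positive by
(\ref{EQ:Fisher}). The downlink capacity, Theorem \ref{TH:Down}, and
(\ref{EQ:x}) give
\begin{align*}
\tfrac12\log(1+\Gamma_2)\geq I(\bY_R;\bJ|\bX_2)
&=F_1(D)-x_1+I(\bY_R;\bJ|\bX)\\
&\geq\tfrac12\log\Big(1+\frac{1+P_1}D\Big)-\zeta-C'x,
\end{align*}
where $C'$ depends only on $P_1,P_2,M$. By the definition of $D_0$,
and since $D_0\leq1$,
\begin{equation*}
C'x\geq\tfrac12\log\Big(1+\frac{1+P_1}D\Big)
-\tfrac12\log\Big(1+\frac{1+P_1}{D_0}\Big)\geq\frac{D_0-D}{4D_0}.
\end{equation*}
As $|F_i'|\leq\frac12$, we obtain
\begin{equation*}
r=\sum_{i=1}^2\mu_iF_i(D)-x
\leq\sum_{i=1}^2\mu_iF_i(D_0)+(4MC'D_0-1)\,x.
\end{equation*}
Hence (\ref{EQ:Goal}) holds for
$\Gamma_2\geq\Gamma^*=(1+P_1)\max\{1/s,4MC'\}$. This threshold does
not depend on $n$ or on the code, and Theorem \ref{TH:Main} is proved.

\section{Conclusion} \label{SEC:Conclusion}

We found the exact sum capacity of the restricted Gaussian TRC with
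sufficiently unbalanced uplinks and strong downlinks in the range
(\ref{EQ:Range}). There, no choice of codebooks and relay function
improves on CF, and the cut-set bound is not tight. The same converse
gives the order of the gap to the cut-set bound for every uplink. The
exact capacity remains open for balanced uplinks, for the moderate
downlinks at which lattice decoding competes with CF, and for encoders
that use their past outputs.

\begin{thebibliography}{99}

\bibitem{NCL} W. Nam, S.-Y. Chung, and Y. H. Lee, ``Capacity of the
Gaussian two-way relay channel to within $\frac12$ bit,'' {\em IEEE
Trans. Inf. Theory}, vol. 56, 2010; arXiv:0902.2438.

\bibitem{Wilson} M. P. Wilson, K. Narayanan, H. D. Pfister, and A.
Sprintson, ``Joint physical layer coding and network coding for
bidirectional relaying,'' {\em IEEE Trans. Inf. Theory}, vol. 56,
2010.

\bibitem{Rankov} B. Rankov and A. Wittneben, ``Achievable rate regions
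for the two-way relay channel,'' in {\em Proc. IEEE ISIT}, 2006.

\bibitem{GTN} D. G\"und\"uz, E. Tuncel, and J. Nayak, ``Rate regions
for the separated two-way relay channel,'' in {\em Proc. Allerton
Conf.}, 2008.

\bibitem{NNC} S. H. Lim, Y.-H. Kim, A. El Gamal, and S.-Y. Chung,
``Noisy network coding,'' {\em IEEE Trans. Inf. Theory}, vol. 57,
2011; arXiv:1002.3188.

\bibitem{Ong} L. Ong and S. J. Johnson, ``The capacity region of the
restricted two-way relay channel with any deterministic uplink,''
arXiv:1111.2102.

\bibitem{WBO} X. Wu, L. P. Barnes, and A. \"Ozg\"ur, ``\,`The capacity
of the relay channel': Solution to Cover's problem in the Gaussian
case,'' {\em IEEE Trans. Inf. Theory}, vol. 65, 2019.

\bibitem{LO} J. Liu and A. \"Ozg\"ur, ``Capacity upper bounds for the
relay channel via reverse hypercontractivity,'' {\em IEEE Trans. Inf.
Theory}, vol. 66, 2020.

\bibitem{EGN} A. El Gamal, A. Gohari, and C. Nair, ``A strengthened
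cutset upper bound on the capacity of the relay channel and
applications,'' {\em IEEE Trans. Inf. Theory}, vol. 68, 2022.

\bibitem{SES} O. Simeone, E. Erkip, and S. Shamai, ``On codebook
information for interference relay channels with out-of-band
relaying,'' {\em IEEE Trans. Inf. Theory}, vol. 57, 2011.

\bibitem{SV} S. Shamai and S. Verd\'u, ``The empirical distribution of
good codes,'' {\em IEEE Trans. Inf. Theory}, vol. 43, 1997.

\bibitem{Bustin} R. Bustin, H. V. Poor, and S. Shamai, ``The effect of
maximal rate codes on the interfering message rate,''
arXiv:1404.6690.

\bibitem{PW} Y. Polyanskiy and Y. Wu, ``Wasserstein continuity of
entropy and outer bounds for interference channels,'' {\em IEEE Trans.
Inf. Theory}, vol. 62, 2016.

\bibitem{GN} A. Gohari and C. Nair, ``Outer bounds for multiuser
settings: The auxiliary receiver approach,'' {\em IEEE Trans. Inf.
Theory}, vol. 68, 2022.

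\bibitem{Courtade} T. A. Courtade, ``A strong entropy power
inequality,'' {\em IEEE Trans. Inf. Theory}, vol. 64, 2018.

\bibitem{GSV} D. Guo, S. Shamai, and S. Verd\'u, ``Mutual information
and minimum mean-square error in Gaussian channels,'' {\em IEEE Trans.
Inf. Theory}, vol. 51, 2005.

\bibitem{PP} M. Payar\'o and D. P. Palomar, ``Hessian and concavity of
mutual information, differential entropy, and entropy power in linear
vector Gaussian channels,'' {\em IEEE Trans. Inf. Theory}, vol. 55,
2009.

\bibitem{RPD} G. Reeves, H. D. Pfister, and A. Dytso, ``Mutual
information as a function of matrix SNR for linear Gaussian
channels,'' in {\em Proc. IEEE ISIT}, 2018.

\bibitem{Nualart} D. Nualart, {\em The Malliavin Calculus and Related
Topics}, 2nd ed. Springer, 2006.

\bibitem{Talagrand} M. Talagrand, ``Transportation cost for Gaussian
and other product measures,'' {\em Geom. Funct. Anal.}, vol. 6, 1996.

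\bibitem{VanTrees} H. L. Van Trees, {\em Detection, Estimation, and
Modulation Theory, Part I}. Wiley, 1968.

\bibitem{EGK} A. El Gamal and Y.-H. Kim, {\em Network Information
Theory}. Cambridge Univ. Press, 2011.

\end{thebibliography}

\end{document}
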